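\documentclass[11pt]{article}

\usepackage{a4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}{\noindent {\it Proof:~}\ }{~\rule{1mm}{2mm}\medskip}

\newcommand{\wt}[1]{{\rm wt}(#1)}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbf A}
\newcommand{\I}{\mathbf I}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{A short proof of the improved Gilbert-Varshamov bound for double circulant codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaborit and Z\'emor proved that, for $n$ a power of a suitable prime $p$,
some binary double circulant $[2n,n]$ codes exceed the Gilbert-Varshamov
bound by a factor proportional to $n$. We give a short elementary proof of
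their theorem. A good code of length $2n$ is obtained by lifting a good code
of length $2n/p$, and the only estimate of substance follows from the fact
that the shorter code is equivalent to its dual. The constants also improve:
the factor $0.23n$ becomes $(n-1)/2$, and the condition $p\geq 14^3$ becomes
$p\geq 128$.
\end{abstract}

\section{Introduction}

The bound of Gilbert \cite{g52} and Varshamov \cite{va57} provides binary
linear codes of length $N$ and minimum distance $d$ with at least
$$\frac{2^N}{\sum_{i<d}\binom Ni}$$
codewords. Jiang and Vardy \cite{jv04} gained a factor of order $N$ over this
bound using non-linear codes. Gaborit and Z\'emor \cite{gz08} obtained the
same gain at rate $1/2$ using double circulant codes, which are linear. Their
work builds on that of Chen, Peterson and Weldon \cite{cpw69}, who considered
circulants of prime order $p$ with $2$ primitive modulo $p$. It is not known
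whether there are infinitely many such primes, so Gaborit and Z\'emor follow
Kasami \cite{kas74} and take circulants of order $p^m$. Most of their paper
deals with the price of this choice, which is that one must control the weight
distributions of the cyclic codes of length $p^m$.

For linear codes with no prescribed structure, more is now known. A gain of
order $\sqrt N$ at every rate was proved in \cite{hhlt22} and again in
\cite{yz1}. Yuan and Zhu \cite{yz2} and Saglam \cite{sag26} recently raised it
to order $N$. Both show that the low-weight words of a random code can be
removed by one extra parity check. The first proof rests on an estimate from
\cite{yz1} for sums of random vectors in a ball, and the second on the
inequalities of Kirshner and Samorodnitsky \cite{ks21}. In \cite{yz3}, Yuan
and Zhu obtain the same gain by counting orbits in codes made of many cyclic
blocks whose lengths are powers of~$3$, with the help of entropy and
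anticoncentration estimates. These results allow all rates, but they do not
produce double circulant codes. To our knowledge the original proof is so far
the only proof of the main theorem of \cite{gz08}.

Here we prove that theorem by induction on $m$. We keep the central idea of
\cite{gz08}, which is to count low-weight words by orbits. Instead of choosing
the whole circulant at random, we prescribe its reduction to order $p^{m-1}$
to be a good one, and choose only the rest. The induction hypothesis is then
used twice: it excludes the short orbits and, through duality, it bounds the
number of long ones. No weight distribution of a cyclic code is needed, and no
result of \cite{gz08} is used.

Section~\ref{sec:overview} states the theorem to be proved, describes the
lifting step and illustrates it when $m=1$. Section~\ref{sec:infinite} carries
out the induction, which gives our main result, Theorem~\ref{th:main}.
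Section~\ref{sec:comments} contains some comments.

\section{The method, and the prime case}\label{sec:overview}

\subsection{The improved bound}

For real $w\geq 0$, let $B_{2n}(w)$ be the set of \emph{nonzero} binary
vectors of length $2n$ and weight at most $w$. The usual union bound gives a
$[2n,n,d>w]$ code when $|B_{2n}(w)|<2^n$.

Call an odd prime $p$ a \emph{Kasami prime} if $2$ is primitive modulo $p$ and
$2^{p-1}\not\equiv 1\pmod{p^2}$. It is classical that $2$ is then primitive
modulo every power of $p$ \cite[Ch.~4, \S1]{ir}. The main theorem of
\cite{gz08}, with its explicit constants, is the following.

\begin{theorem}[Gaborit and Z\'emor]\label{th:gz}
Let $n$ be a power of a Kasami prime $p\geq 14^3$. If
$|B_{2n}(w)|\leq 0.23\,n2^n$, then there is a double circulant code with
parameters $[2n,n,d>w]$.
\end{theorem}

\subsection{Double circulant codes and their duals}

We identify $\F_2^n$ with $R_n=\F_2[Z]/(Z^n+1)$, and $\F_2^{2n}$ with $R_n^2$.
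For $a\in R_n$, let $\A=(a_{i-j})$ be the associated circulant matrix. The
\emph{double circulant code} with parity-check matrix $[\I_n\,|\,\A]$ is
$$C(a)=\{(av,v)\;:\;v\in R_n\}.$$
It is stable under multiplication by $Z$, which preserves weights. We write
$\one$ for the all-one vector. The next lemma is a form of the well-known fact
that $C(a)$ is equivalent to its dual.

\begin{lemma}\label{lem:dual}
Suppose that $a(1)=1$ and that $C(a)$ has minimum distance greater than $w$.
Then $\one\in C(a)^\perp$, and every other nonzero $\y\in C(a)^\perp$
satisfies $w<\wt{\y}<2n-w$.
\end{lemma}

\begin{proof}
Put $u^*=u(Z^{-1})$. The rows of $[\I_n\,|\,\A]$ span
$C(a)^\perp=\{(u,a^*u):u\in R_n\}$, which is the image of $C(a)$ under the
coordinate permutation $(u,v)\mapsto(v^*,u^*)$. So it is enough to prove the
claims for $C(a)$. Since $a(1)=1$, multiplication by $a$ fixes
$1+Z+\cdots+Z^{n-1}$, so $\one\in C(a)$. For any other nonzero codeword $\y$,
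both $\y$ and $\y+\one$ have weight greater than $w$.
\end{proof}

\subsection{Lifting a code}

Let $p$ be a Kasami prime, let $n=p^m$ with $m\geq 1$, and put $k=n/p$. Then
$$Z^n+1=(Z^k+1)P,\qquad\text{where}\quad P=1+Z^k+\cdots+Z^{(p-1)k}.$$
As $p$ is odd, $P\equiv 1\pmod{Z^k+1}$, so the two factors are coprime. A root
of $P$ therefore has multiplicative order exactly $n$. Its degree over $\F_2$
is the order of $2$ modulo $n$, namely $n-k=\deg P$. Hence \emph{$P$ is
irreducible, and $Z$ has order $n$ modulo $P$.}

A bar will denote reduction modulo $Z^k+1$. Thus for $\x\in R_n^2$, the vector
$\bar\x\in R_k^2$ is obtained by cutting each half of $\x$ into $p$ blocks and
adding them. In the other direction, for $\y\in R_k^2$, the vector
$P\y\in R_n^2$ is obtained by repeating each half of $\y$ $p$ times. With the
usual scalar product, we have
\begin{equation}\label{eq:fold}
\wt{P\y}=p\,\wt{\y},\qquad \overline{P\y}=\y,\qquad
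\x\cdot P\y=\bar\x\cdot\y .
\end{equation}
A \emph{lift} of $c\in R_k$ is an element $a\in R_n$ with $\bar a=c$. There
are $2^{n-k}$ lifts, and each satisfies $a(1)=c(1)$.

\begin{lemma}\label{lem:lift}
Let $c\in R_k$ be such that $C(c)$ has minimum distance greater than $w/p$,
and let $U=\{\x\in R_n^2:\bar\x\in C(c)\}$. If
$$|U\cap B_{2n}(w)|<n2^{n-k},$$
then $c$ has a lift $a$ such that $C(a)$ has minimum distance greater than
$w$.
\end{lemma}

\begin{proof}
Every lift $a$ satisfies $C(a)\subset U$. Suppose that $\x=(av,v)$ lies in
$B_{2n}(w)$. If $P$ divided $v$, we would have $\x=P\y$ for some $\y$, and by
\eqref{eq:fold} $\y=\bar\x$ would be a nonzero word of $C(c)$ of weight at
most $w/p$. So $v$ is invertible modulo $P$.

It follows that the $n$ shifts $Z^j\x$, $0\leq j<n$, are distinct. It also
follows that $\x$ determines $a$ modulo $P$, and hence determines $a$, since
$\bar a=c$ is given. So the $2^{n-k}$ sets $C(a)\cap B_{2n}(w)$ are disjoint
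subsets of $U\cap B_{2n}(w)$, and each nonempty one has at least $n$ elements.
One of them must be empty.
\end{proof}

\subsection{The case $n=p$}\label{sec:prime}

Take $k=1$ and $c=1$, so that $C(c)=\{00,11\}$. If $|B_{2p}(w)|<p2^{p-1}$,
then $w<2p$ and Lemma~\ref{lem:lift} applies at once, giving a double
circulant $[2p,p,d>w]$ code. This is the prime case treated in \cite{gz08}.

\section{Prime power lengths}\label{sec:infinite}

\subsection{Preview}

The space $U$ of Lemma~\ref{lem:lift} has codimension $k$, so we expect it to
contain a fraction of order $2^{-k}$ of the ball. To prove this we look at its
dual, which consists of the words of $C(c)^\perp$ repeated $p$ times. By
Lemma~\ref{lem:dual}, the induction hypothesis keeps these words, other than
$\zero$ and $\one$, at distance more than $w$ from both $\zero$ and $\one$.
The corresponding characters then almost cancel on the ball.

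That a large dual distance forces a nearly binomial weight distribution is a
standard principle; see \cite{kl97,abl01}, and \cite{baz15} for the two-sided
condition used here. We need only a crude version, which we state in
Section~\ref{sec:reducing} and prove in Section~\ref{sec:proof}.

\subsection{Deriving the theorem from a count of low-weight words}
\label{sec:reducing}

\begin{proposition}\label{prop:count}
Let $w$ be an integer with $0\leq w\leq n/4$. Let $D$ be a binary linear code
of length $2n$ in which every word other than $\zero$ and $\one$ has weight
between $w$ and $2n-w$. Then
$$|D^\perp\cap B_{2n}(w)|\leq \frac{2|B_{2n}(w)|}{|D|}+2^{0.99n}.$$
\end{proposition}

We shall also use the standard inequality
$\binom Nj\geq 2^{Nh(j/N)}/\sqrt{2N}$ for $0<j<N$, where $h$ is the binary
entropy function \cite[Ch.~10, \S11, Lemma~7]{MW}.

\begin{theorem}\label{th:main}
Let $p\geq 128$ be a Kasami prime, let $n=p^m$, and let $w\geq 0$ satisfy
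\begin{equation}\label{eq:hyp}
2|B_{2n}(w)|\leq (n-1)2^n .
\end{equation}
Then there is $a\in R_n$, with $a(1)=1$, such that the double circulant
$[2n,n]$ code $C(a)$ has minimum distance greater than $w$.
\end{theorem}

\begin{proof}
We use induction on $m$. If $m=0$, then \eqref{eq:hyp} says that $w<1$, and we
take $a=1$. Now let $m\geq 1$ and $k=n/p$. We may assume that $w$ is an
integer. We have $w<n/4$, since otherwise $2h(1/8)>1.087$ and $n\geq 128$
would give
$$2|B_{2n}(w)|\geq 2\binom{2n}{\lceil n/4\rceil}
\geq\frac{2^{1.087n}}{\sqrt n}>n2^n .$$

Let us check that \eqref{eq:hyp} holds with $(k,w/p)$ in place of $(n,w)$. If
$k=1$, the set $B_{2k}(w/p)$ is empty. If $k\geq p$, we observe, as in
\cite{gz08}, that concatenating $p$ vectors of $B_{2k}(w/p)$ gives a vector of
$B_{2n}(w)$. Since $n\leq k^2$, this yields
$$|B_{2k}(w/p)|\leq|B_{2n}(w)|^{1/p}\leq n^{1/p}2^k\leq\sqrt k\,2^k
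\leq\frac{k-1}{2}\,2^k .$$
By induction there is $c\in R_k$, with $c(1)=1$, such that $C(c)$ has minimum
distance greater than $w/p$.

Let $D=\{P\y:\y\in C(c)^\perp\}$. By \eqref{eq:fold}, $D$ has $2^k$ words and
$D^\perp$ is the space $U$ of Lemma~\ref{lem:lift}. By Lemma~\ref{lem:dual},
the words of $D$ other than $\zero$ and $\one$ have weight between $w$ and
$2n-w$. Proposition~\ref{prop:count}, \eqref{eq:hyp} and $k<n/100$ now give
$$|U\cap B_{2n}(w)|\leq (n-1)2^{n-k}+2^{0.99n}<n2^{n-k},$$
and Lemma~\ref{lem:lift} provides the required $a$.
\end{proof}

Since $0.23n\leq(n-1)/2$ for $n\geq 2$, Theorem~\ref{th:main} contains
Theorem~\ref{th:gz}. The first prime to which it applies is $p=131$, for which
$2^{130}\equiv 1+17\cdot 131\pmod{131^2}$. Taking for $w$ the largest integer
that satisfies \eqref{eq:hyp}, we obtain for every $n=131^m$ a double
circulant $[2n,n,d]$ code with
$$|B_{2n}(d)|>\frac{n-1}{2}\,2^n .$$

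\subsection{Proof of Proposition~\ref{prop:count}}\label{sec:proof}

Write $B=B_{2n}(w)$ and $S(\y)=\sum_{\x\in B}(-1)^{\x\cdot\y}$. The average of
$(-1)^{\x\cdot\y}$ over $\y\in D$ is $1$ if $\x\in D^\perp$ and $0$ otherwise,
so
$$|D^\perp\cap B|=\frac1{|D|}\sum_{\y\in D}S(\y).$$
For $\y=\zero$ and $\y=\one$ we use $S(\y)\leq|B|$. It remains to show that
$S(\y)\leq 2^{0.99n}$ for every other $\y\in D$.

Such a $\y$ has at least $w$ ones and at least $w$ zeros. Fix $w$ disjoint
pairs of coordinates, each made of a one and a zero of $\y$. If the two bits
of $\x\in B$ differ on some pair, exchange them on the first such pair. This
is an involution which preserves the weight and changes the sign of
$(-1)^{\x\cdot\y}$, so these terms of $S(\y)$ cancel. The remaining terms come
from the set $E$ of vectors in $\F_2^{2n}$ that are constant on every pair.
Therefore
$$S(\y)\leq|E\cap B|\leq\sum_{\x\in E}5^{\,w-\wt{\x}}
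=5^w\Bigl(1+\frac1{25}\Bigr)^{w}\Bigl(1+\frac15\Bigr)^{2n-2w}
=\Bigl(\frac{36}{25}\Bigr)^n\Bigl(\frac{65}{18}\Bigr)^w .$$
Since $w\leq n/4$ and $\frac{36}{25}(\frac{65}{18})^{1/4}<1.986<2^{0.99}$, the
proposition follows.~\rule{1mm}{2mm}

\section{Comments}\label{sec:comments}

In \cite{gz08} the first moment is a sum over all orbit lengths and over all
cyclic codes of each length $p^s$. To bound it, low and high weights are
treated separately, and the weight enumerators are estimated through a
relative entropy optimisation. None of these steps is needed once the reduced
code $C(c)$ is fixed and good. The main term of Proposition~\ref{prop:count}
involves $|B_{2n}(w)|$ itself, and the error term has an exponential margin,
which is why crude estimates are enough. This also explains why the constant
comes close to $1/2$, a value which Gaborit and Z\'emor remarked could be
approached by taking $p$ larger.

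Several ingredients above are borrowed. Orbit counting and the concatenation
inequality come from \cite{gz08}, and the lengths from \cite{kas74}. The sum
of the $p$ blocks underlies the repeated parity-check matrices of \cite{gz08},
and it is used explicitly for $p=3$ in \cite{yz3}. The formula for
$|D^\perp\cap B|$ is the one behind the MacWilliams identities. The pairing of
coordinates is the combinatorial form of writing $(1-z)(1+z)=1-z^2$ in the
generating function of the Krawtchouk polynomials. What we have not found in
earlier work is the induction, in which the minimum distance at one length
serves as the dual distance needed at the next.

The threshold $128$ was chosen so that all $m\geq 1$ could be treated alike.
It can be lowered to $29$ by separating two cases. For $m=1$,
Section~\ref{sec:prime} needs no threshold. For $m\geq 2$ we have $n\geq 841$,
and $2h(0.115)>1.029$ gives $w<0.23n$ in place of $w<n/4$. The last display of
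Section~\ref{sec:proof} is then less than $2^{0.96n}<2^{n-k}$, and the rest of
the proof is unchanged.

\end{document}
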